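\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Exp}{\mathsf E}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[The log-submodularity defect of zonoids]{On the log-submodularity defect of zonoids:\\ from a common line to a common subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Averkov, von Dichter and Soprunov bound the volume of a zonoid by the areas of its projections onto coordinate planes through a common line. We replace the line by a $k$-dimensional subspace of $\R^{k+d}$. For $k,d\ge2$ the resulting inequality is known to fail with constant one, and the best available constant grows at least exponentially in $d$. We prove it with the constant $C^k$, whatever the ambient dimension. More precisely, the logarithm of the optimal constant has order $\min\{k,d\}-1$ for all $k$ and $d$. The dimension-free bound remains true with the central section in place of the average section. It also extends to all uniform covers by sets of bounded size and to all geometric Brascamp--Lieb data of bounded rank. The proof combines Gale duality, Lewis weights, Poisson sampling of the generators and optimal transport.
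\end{abstract}

\maketitle

\section{Introduction}

\subsection{The defect of log-submodularity}

For a convex body $A\subset\R^n$ and $I\subseteq[n]$, put $f(I)=\log\vol(P_IA)$, where $P_I$ is the coordinate projection. Fradelizi, Madiman, Meyer and Zvavitch \cite{FMMZ} studied the conjecture that $f$ is submodular for every zonoid and proved it for $n\le3$; see \cite{AS} for a second proof. Counterexamples for all $n\ge4$ appeared in \cite{FHMNWZ,Sko}. According to the main theorem of Averkov, von Dichter and Soprunov \cite{ADS}, one consequence of submodularity nevertheless holds for all zonoids:
\begin{equation}\label{eq:ADS}
f([n])+(n-2)f(\{n\})\le\sum_{i=1}^{n-1}f(\{i,n\}).
\end{equation}

The sets in \eqref{eq:ADS} have one index in common. We allow them any number of common indices. Let $n=k+d$ with $k,d\ge1$, let $E\subset\R^n$ be a $k$-dimensional subspace, and let $u_1,\dots,u_d$ be an orthonormal basis of $E^\perp$. Denote by $c(k,d)$ the least constant such that
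\begin{equation}\label{eq:ckd}
\vol(A)\,\vol(P_EA)^{d-1}\le c(k,d)\prod_{i=1}^d\vol(P_{E+\R u_i}A)
\end{equation}
for all zonoids $A\subset\R^n$. Trivially $c(k,1)=1$, and \eqref{eq:ADS} says that $c(1,d)=1$. The counterexamples show that $c(k,d)>1$ in all other cases.

To our knowledge, the best upper bound in these cases has been
\begin{equation}\label{eq:old}
c(k,d)\le (k+1)^d\Big/\binom{k+d}{d}.
\end{equation}
This is the sharp constant in \eqref{eq:ckd} for arbitrary convex bodies \cite{BGL,ABBC,MNZ}; see \cite{HMWX} for recent related inequalities for general volume polynomials. For fixed $k$ it grows exponentially with the ambient dimension. We show that for zonoids it can be replaced by a constant that depends on $k$ alone.

\begin{thm}\label{thm:constant}
There is an absolute constant $C$ such that, for all $k,d\ge1$,
\[
\Big(\frac{323}{312}\Big)^{\lfloor\min\{k,d\}/2\rfloor}\le c(k,d)\le\min\Big\{C^k,\frac{d^d}{d!}\Big\}.
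\]
\end{thm}

Together with \eqref{eq:ADS}, this places $\log c(k,d)$ between two positive absolute multiples of $\min\{k,d\}-1$ in the whole range of the parameters. The lower bound and the bound $d^d/d!$ follow quickly from known results. The substance of the theorem is the bound $C^k$.

\subsection{Other families of projections}

It is asked in \cite{ADS} which further families of index sets satisfy an inequality like \eqref{eq:ADS}. We obtain the bound $C^k$ from a statement that treats many families at once.

\begin{thm}\label{thm:main}
For every $p\ge1$ there is a constant $C_p$ with the following property. Let $A\subset\R^n$ be an origin-symmetric zonoid and $E$ a subspace of dimension $k$, $1\le k<n$, with $\vol(P_EA)>0$. Let $F_1,\dots,F_\ell\subseteq E^\perp$ be nonzero subspaces of dimension at most $p$, and let $\lambda_1,\dots,\lambda_\ell>0$ satisfy $\sum_i\lambda_iP_{F_i}=P_{E^\perp}$. Then
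\begin{equation}\label{eq:main}
\frac{\vol(A)}{\vol(P_EA)}\le\vol(A\cap E^\perp)\le C_p^{\,k}\prod_{i=1}^\ell\left(\frac{\vol(P_{E+F_i}A)}{\vol(P_EA)}\right)^{\lambda_i}.
\end{equation}
\end{thm}

The first inequality in \eqref{eq:main} is Brunn's theorem. The second has the following consequences.

\begin{enumerate}[(i)]
\item Taking $F_i=\R u_i$ and $\lambda_i=1$ gives $c(k,d)\le C_1^k$.

\item Let $|I|=k$, and let $S_1,\dots,S_\ell$ be sets of size at most $p$ with $\sum_i\lambda_i\mathbf 1_{S_i}=\mathbf 1_{[n]\setminus I}$. Then every full-dimensional zonoid satisfies
\[
f([n])+\Big(\sum_i\lambda_i-1\Big)f(I)\le\sum_i\lambda_if(I\cup S_i)+k\log C_p .
\]
This is a local form of the Bollob\'as--Thomason inequality \cite{BT}, with an error independent of $n$ and of the number of sets.

\item Zonotopes in $\R^N$ with $N+k$ generators satisfy a B\'ezout-type inequality for mixed volumes, with a loss $C^k$ independent of the number of bodies involved. See Corollary~\ref{cor:bezout}.
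\end{enumerate}

The argument of \cite{AS,ADS} uses convexity in the rows of the generating matrix to pass to $0/1$ rows. Our substitute is to split each row into a part carried by few generators and a part spread evenly over the generators. In Section~\ref{sec:quadratic} we control all evenly spread rows by a single quadratic form. In Section~\ref{sec:lower} we use this form to bound projection volumes from below, with constant exactly one. The exactness matters, because any fixed loss would be repeated in every factor of \eqref{eq:main}. Section~\ref{sec:proof} combines these lower bounds by a transport argument.

\section{Definitions and notation}\label{sec:def}

Volumes of projections and sections are taken in the corresponding subspace, and a point in $\R^0$ has volume $1$. We write $|x|$ for the Euclidean norm. The symbol $\|\cdot\|$ denotes the sum of the absolute values of the coordinates of a vector, of a matrix, or of an element $\alpha=\sum_I\alpha_Ie_I$ of $\bigwedge^r\R^m$. Thus $\|\alpha\wedge\beta\|\le\|\alpha\|\|\beta\|$. If $Y\in\R^{r\times m}$ has rows $y_1,\dots,y_r$, then the zonotope $Y[0,1]^m$ has volume $\|y_1\wedge\dots\wedge y_r\|$.

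For $w\in\R^m_{>0}$ we put $w(T)=\sum_{j\in T}w_j$, $w^I=\prod_{j\in I}w_j$ and $\|\alpha\|_w^2=\sum_I\alpha_I^2/w^I$. This is the Euclidean norm on $\bigwedge^r\R^m$ induced by $\|\cdot\|_w$ on $\R^m$. Since $\sum_Iw^I\le e^{\|w\|}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\|\alpha\|\le e^{\|w\|/2}\|\alpha\|_w .
\end{equation}

Fix a $k$-dimensional subspace $W\subseteq\R^m$ and a basis $b_1,\dots,b_k$ of it such that $\omega=b_1\wedge\dots\wedge b_k$ has $\|\omega\|=1$. For $Y$ as above and $j\in[m]$, define
\begin{gather*}
\mu_j=\sum_{I\ni j}|\omega_I|,\qquad Q=[-\tfrac12,\tfrac12]^m\cap W^\perp,\\
\Phi(Y)=\|\omega\wedge y_1\wedge\dots\wedge y_r\|,\qquad
\Phi_j(Y)=\sum_{I\ni j}|(\omega\wedge y_1\wedge\dots\wedge y_r)_I|.
\end{gather*}
Note that $\|\mu\|=k$.

To interpret these quantities, let $A$ be the image of $[-\frac12,\frac12]^m$ under the matrix with rows $b_1,\dots,b_k,y_1,\dots,y_r$, and let $E=\R^k\times\{0\}$. Then $\vol(P_EA)=1$, $\vol(A)=\Phi(Y)$ and $A\cap E^\perp=\{0\}\times YQ$. The Rogers--Shephard inequality $\vol(P_EA)\vol(A\cap E^\perp)\le\binom{k+r}k\vol(A)$ of \cite{RS} and the inclusion of $Q$ in the cube give
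\begin{equation}\label{eq:RS}
\vol(YQ)\le2^{k+r}\Phi(Y),\qquad \vol(YQ)\le\|y_1\wedge\dots\wedge y_r\|.
\end{equation}

On single rows $y\in\R^m$, the functions $\Phi$ and $\Phi_j$ are seminorms, and the kernel of $\Phi$ is $W$. Expanding $\omega\wedge y$, we see that
\begin{equation}\label{eq:easy}
\Phi(y)\le\|y\|,\qquad\text{and}\qquad \Phi_j(y)\le\mu_j\|y\|\quad\text{if }y_j=0 .
\end{equation}
If $y$ is supported on $T\subseteq[m]$, then for every $z\in\R^m$
\begin{equation}\label{eq:support}
(1-\mu(T))\|y\|\le\Phi(y)\le\Phi(z)+\sum_{j\in T}\Phi_j(z-y).
\end{equation}
For the first inequality, keep only the coordinates of $\omega\wedge y$ with $|I\cap T|=1$. For the second, note that the coordinates with $I\cap T=\emptyset$ vanish.

Finally, when all $\mu_j$ are positive we put
\[
\Phi^*(y)=\max_j\Phi_j(y)/\mu_j .
\]
This is also a seminorm with kernel $W$. Since $\sum_j\Phi_j(y)=(k+1)\Phi(y)$, we have $\Phi\le\Phi^*$. The evenly spread rows mentioned in the introduction are those for which $\Phi^*$ is bounded.

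\section{Duality and first bounds}\label{sec:duality}

We start from a local Loomis--Whitney inequality and its reverse. Neither is new.

\begin{lemma}\label{lem:LW}
Let $L\subset\R^N$ be a convex body with interior points, let $H=\spn(e_1,\dots,e_r)$, and consider the norm $\eta(z)=\vol(L+[0,z])/\vol(L)-1$. Then
\[
\Big(\int_He^{-\eta(z)}dz\Big)^{-1}\le\frac{\vol(P_{H^\perp}L)}{\vol(L)}\le\frac{r^r}{r!}\prod_{i=1}^r\eta(e_i).
\]
\end{lemma}

\begin{proof}
We have $\eta(e_i)=\vol(P_{e_i^\perp}L)/\vol(L)$. The upper bound is proved in \cite{BGL}, see also \cite[Theorem~4]{MNZ}, with the constant $(r/N)^r\binom Nr\le r^r/r!$.

The lower bound is a local form of Zhang's projection inequality; compare \cite{AB}. The covariogram $g(z)=\vol(L\cap(L+z))$ is log-concave, and its one-sided derivative at $0$ along $z$ is $-\vol(L)\eta(z)$. Hence $g\le\vol(L)e^{-\eta}$. By Fubini's theorem and the Cauchy--Schwarz inequality,
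\[
\int_Hg(z)\,dz=\int_{P_{H^\perp}L}\vol(L\cap(x+H))^2dx\ge\frac{\vol(L)^2}{\vol(P_{H^\perp}L)}.\qedhere
\]
\end{proof}

We transfer these bounds to $\Phi$ by Gale duality, which was applied to projection inequalities in \cite{ADS,FHMNWZ}. Let $N=m-k$, let $M:\R^m\to\R^N$ be a linear map with kernel $W$, and let $L=M[0,1]^m$. Writing $V$ for the mixed volume, we have for $r\le N$
\begin{equation}\label{eq:dual}
\Phi(Y)=\frac{N!}{(N-r)!}\,\frac{V(L[N-r],[0,My_1],\dots,[0,My_r])}{\vol(L)} .
\end{equation}
Indeed, the alternating forms $\det(b_1,\dots,b_k,z_1,\dots,z_N)$ and $\det(Mz_1,\dots,Mz_N)$ both descend to $\R^m/W$, so they are proportional. Substitute $y_1,\dots,y_r$ and $N-r$ standard basis vectors, and sum the absolute values over all choices of the latter. The case $r=0$ identifies the factor of proportionality.

\begin{cor}\label{cor:dual}
If the rows of $Y\in\R^{r\times m}$ are independent modulo $W$, then
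\begin{equation}\label{eq:lowerPhi}
\Phi(Y)\ge\Big(\int_{\R^r}e^{-\Phi(Y^\top u)}du\Big)^{-1}.
\end{equation}
For every $Y\in\R^{r\times m}$ and every $j$ with $\mu_j>0$,
\begin{equation}\label{eq:upperPhi}
\Phi(Y)\le\frac{r^r}{r!}\prod_{i=1}^r\Phi(y_i)\le e^r\prod_{i=1}^r\Phi(y_i),\qquad
\frac{\Phi_j(Y)}{\mu_j}\le e^r\prod_{i=1}^r\frac{\Phi_j(y_i)}{\mu_j}.
\end{equation}
\end{cor}

\begin{proof}
If the rows are dependent modulo $W$, then $\Phi(Y)=0$. Otherwise choose $M$ with $My_i=e_i$. By \eqref{eq:dual}, $\Phi(Y)=\vol(P_{H^\perp}L)/\vol(L)$ and $\Phi(Y^\top u)=\eta(u)$. So Lemma~\ref{lem:LW} gives both bounds on $\Phi(Y)$. This argument is also valid for $k=0$.

For the last inequality, write $\omega=\omega'\wedge b$, where $b\in W$ has $j$-th coordinate $1$ and $\omega'$ is decomposable and does not involve $e_j$. Subtracting multiples of $b$, we may assume that the $j$-th column of $Y$ vanishes. Then $\mu_j=\|\omega'\|$, $\Phi_j(y_i)=\|\omega'\wedge y_i\|$ and $\Phi_j(Y)=\|\omega'\wedge y_1\wedge\dots\wedge y_r\|$. Apply the upper bound just proved to $\omega'/\mu_j$.
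\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}, assuming Theorem~\ref{thm:main}]
Theorem~\ref{thm:main} gives $c(k,d)\le C_1^k$. Inequality \eqref{eq:upperPhi} gives \eqref{eq:ckd} with constant $d^d/d!$ for zonotopes, and hence for zonoids.

For the lower bound, \cite{FHMNWZ} exhibits a zonotope in $\R^4$ for which, with $k=d=2$, the left side of \eqref{eq:ckd} is $38\cdot34$ and the product on the right is $24\cdot52$. The quotient is $323/312$. This quotient is multiplicative under Cartesian products $(A\times A',E\times E')$. It does not change when $A$ is multiplied by a segment whose direction is added to $E$ or to $E^\perp$. Take $\lfloor\min\{k,d\}/2\rfloor$ copies of the example and fill the remaining dimensions with segments.
\end{proof}

\begin{cor}\label{cor:bezout}
Let $L\subset\R^N$ be a zonotope with at most $N+k$ generators, and let $B_1,\dots,B_d$ be zonoids, where $d\le N$. Then
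\[
\vol(L)^{d-1}V(L[N-d],B_1,\dots,B_d)\le C^k\,\frac{N^d(N-d)!}{N!}\prod_{i=1}^dV(L[N-1],B_i).
\]
\end{cor}

\begin{proof}
By continuity and multilinearity we may assume that $L=M[0,1]^{N+k}$ with $M$ surjective and that $B_i=[0,My_i]$. Take $W=\ker M$. By \eqref{eq:dual}, the claim reads $\Phi(Y)\le C^k\prod_i\Phi(y_i)$, which follows from Theorem~\ref{thm:constant}.
\end{proof}

The rest of the paper proves Theorem~\ref{thm:main}. We need one more consequence of Lemma~\ref{lem:LW}: a large value of $\Phi_j(y)/\mu_j$ can be removed by changing the single entry $y_j$.

\begin{lemma}\label{lem:entry}
If $0<\mu_j\le1/5$, then for every $y\in\R^m$ there is $a\in\R$ with $\Phi_j(y-ae_j)\le10\mu_j\Phi(y)$.
\end{lemma}

\begin{proof}
Consider the matrix with rows $b_1,\dots,b_k,y$. After an orthogonal transformation of $\R^k$, its $j$-th column is $\beta e_k+y_je_{k+1}$ with $\beta>0$. Let $L\subset\R^{k+1}$ be the zonotope generated by the other columns. Then $\vol(L)\le\Phi(y)$, and the projection of $L$ to $\R^k$ has volume $1-\mu_j$. If $\vol(L)=0$, then $L$ lies in the graph of a linear function on $\R^k$. In this case $y-ae_j\in W$ for some $a$, and we are done.

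Otherwise use Lemma~\ref{lem:LW} with $H=\spn(e_k,e_{k+1})$. Put $\eta_0=\min_t\eta(e_k+te_{k+1})$. Then
\[
\eta(e_{k+1})=\frac{1-\mu_j}{\vol(L)},\qquad\vol(P_{H^\perp}L)=\frac{\mu_j}\beta,\qquad\min_a\Phi_j(y-ae_j)=\beta\eta_0\vol(L).
\]
The unit ball of $\eta$ in $H$ lies in the strip $|z_k|\le1/\eta_0$, and its chords parallel to $e_{k+1}$ have length at most $2/\eta(e_{k+1})$. The integral $\int_He^{-\eta}$ is twice the area of this ball, so it is at most $8/(\eta_0\eta(e_{k+1}))$. Lemma~\ref{lem:LW} now gives $\beta\eta_0\le8\mu_j/(1-\mu_j)\le10\mu_j$.
\end{proof}

\section{Reduction to a quadratic form}\label{sec:quadratic}

In this section we assume only that $\mu_j>0$ for all $j$. Equivalently, no coordinate vanishes identically on $W$.

\subsection{First reduction: a subspace of dimension at most $2k$}

\begin{lemma}\label{lem:lewis}
There are a subspace $U\supseteq W$ with $\dim U\le2k$ and weights $w\in\R^m_{>0}$ with $\|w\|\le2k$ such that the following holds. For every $y\in\R^m$ there is $z\in y+U$ of the form $z=z'+z''$, where $z',z''$ have disjoint supports and
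\[
|z|\le8\Phi(y),\qquad\|z'\|\le8\Phi(y),\qquad\|z''\|_w\le15\Phi(y).
\]
\end{lemma}

\begin{proof}
We use a variational form of Lewis's change of density \cite{Le}. For $\alpha=\omega\wedge y_1\wedge\dots\wedge y_r$ let
\[
\cL(\alpha)=\inf_{w\in\R^m_{>0}}e^{\|w\|/2}\|\alpha\|_w .
\]
Suppose $\alpha\ne0$. Every $j$ belongs to some $I$ with $\alpha_I\ne0$, so the infimum is attained at some $w$. Put $\pi_I=\alpha_I^2/(w^I\|\alpha\|_w^2)$, so that $\sum_I\pi_I=1$. Differentiating in $w_j$ gives $w_j=\sum_{I\ni j}\pi_I$. In particular, $w_j\le1$ and $\|w\|=k+r$.

The numbers $\pi_I$ are the squared Pl\"ucker coordinates of a decomposable multivector of Euclidean norm one. By the Cauchy--Binet formula, they are the principal minors of order $k+r$ of an orthogonal projection whose diagonal entries are $\sum_{I\ni j}\pi_I=w_j$. Hadamard's inequality gives $\pi_I\le w^I$, that is, $|\alpha_I|\le w^I\|\alpha\|_w$. Hence $\|\alpha\|_w^2\le\|\alpha\|_w\|\alpha\|$. Together with \eqref{eq:CS}, this yields
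\begin{equation}\label{eq:L}
\|\alpha\|\le\cL(\alpha)\le e^{(k+r)/2}\|\alpha\|.
\end{equation}
For any other weights $w'$, Jensen's inequality gives
\[
\frac{\|\alpha\|_{w'}^2}{\|\alpha\|_w^2}=\sum_I\pi_I\frac{w^I}{(w')^I}\ge\exp\sum_jw_j\log\frac{w_j}{w'_j}.
\]
Therefore
\begin{equation}\label{eq:stable}
e^{\|w'\|}\|\alpha\|_{w'}^2\ge e^{\Delta}\cL(\alpha)^2,\qquad
\Delta=\sum_j\Big(w_j'-w_j-w_j\log\frac{w_j'}{w_j}\Big),
\end{equation}
and every term of $\Delta$ is nonnegative.

Now choose $r\ge0$ and $y_1,\dots,y_r$ with $\Phi(y_i)\le1$ so as to maximize $e^{-2r}\cL(\alpha)$. The maximum exists because $\cL$ is upper semicontinuous and $\Phi$ is a norm on $\R^m/W$. By \eqref{eq:L} and \eqref{eq:upperPhi},
\[
1\le\cL(\omega)\le e^{-2r}\cL(\alpha)\le e^{(k-r)/2}.
\]
Thus $r\le k$. Let $U=W+\spn(y_1,\dots,y_r)$, and let $w$ be the minimizing weights for $\alpha$.

For $y\in U$ take $z=0$. Otherwise normalize $\Phi(y)=1$, and let $w'$ be the minimizing weights for $\alpha\wedge y$. Let $z$ be the element of $y+U$ of least norm $\|\cdot\|_{w'}$, so that $\|\alpha\wedge y\|_{w'}=\|\alpha\|_{w'}\|z\|_{w'}$. Maximality gives $\cL(\alpha\wedge y)\le e^2\cL(\alpha)$, and then \eqref{eq:stable} gives
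\[
\|z\|_{w'}^2\le e^{4-\Delta}.
\]
As $w'_j\le1$, we get $|z|\le e^2<8$.

Let $z'$ be the restriction of $z$ to $T=\{j:w_j'>4w_j\}$, and let $z''=z-z'$. Since $t-1-\log t\ge t/3$ for $t\ge4$, we have $w'(T)\le3\Delta$. Hence
\[
\|z'\|^2\le w'(T)\|z\|_{w'}^2\le3\Delta e^{4-\Delta}\le3e^3<8^2,\qquad\|z''\|_w^2\le4e^4<15^2.\qedhere
\]
\end{proof}

\subsection{Second reduction: sampling the generators}

When $\Phi^*(y)\le1$, the part $z'$ can also be controlled by a weighted Euclidean norm of total weight $O(k)$. To see this, we apply Lemma~\ref{lem:lewis} a second time, to a random sample of the generators.

\begin{lemma}\label{lem:poisson}
There is $\nu\in\R^m_{>0}$, with $\nu_j\ge\mu_j$ for all $j$ and $\|\nu\|\le11k$, such that for every $y$ with $\Phi^*(y)\le1$ some $z\in y+U$ satisfies $\|z\|_\nu\le71$.
\end{lemma}

\begin{proof}
For each $y$ with $\Phi^*(y)\le1$, fix a vector $z(y)$ as in Lemma~\ref{lem:lewis}. Let $g_j=\sup_y|z(y)_j|\le8$. Choose one such $y^j$ for which $z^j=z(y^j)$ satisfies $|z^j_j|\ge g_j/2$. Put
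\[
\nu_j=\max\{\mu_j+w_j,\ g_j/600\},\qquad T=\{j:\nu_j=g_j/600\}.
\]
For $z(y)=z'+z''$ we have $|z'_j|\le600\nu_j$, and so
\[
\|z(y)\|_\nu^2\le600\|z'\|+\|z''\|_w^2\le4800+225<71^2 .
\]
Since $\|\mu+w\|\le3k$, it remains to show that $\nu(T)\le8k$.

Let $\xi_1,\dots,\xi_m$ be independent Poisson variables with means $\nu_1,\dots,\nu_m$. For $y\in\R^m$, let $\hat y$ be the vector that lists each number $y_j/\nu_j$ exactly $\xi_j$ times. The linear map $y\mapsto\hat y$ extends to multivectors, and
\[
\|\hat\alpha\|=F_\alpha(\xi),\qquad\text{where}\quad F_\alpha(x)=\sum_I|\alpha_I|\prod_{j\in I}\frac{x_j}{\nu_j}.
\]

Suppose $F_\omega(\xi)>0$. Then $\hat W$ has dimension $k$, and no coordinate vanishes on it. Apply Lemma~\ref{lem:lewis} to $\hat W$ and add $\hat U$ to the resulting subspace. We obtain a subspace $U'$ of dimension at most $4k$ such that
\[
\dist(\hat z^j,U')=\dist(\hat y^j,U')\le8F_{\omega\wedge y^j}(\xi)/F_\omega(\xi)
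\]
in the standard Euclidean metric.

Let $j\in T$, and let $\mathbf e$ be the basis vector at one of the $\xi_j$ copies of $j$. The $\mathbf e$-coordinate of $\hat z^j$ has absolute value at least $300$. The remaining coordinates form a vector of length $G_j(\xi-e_j)$, where
\[
G_j(x)=\Big(\sum_lx_l\,(z^j_l/\nu_l)^2\Big)^{1/2}.
\]
Thus $300\dist(\mathbf e,U')\le\dist(\hat z^j,U')+G_j(\xi-e_j)$. There are $\xi(T)=\sum_{j\in T}\xi_j$ such orthonormal vectors $\mathbf e$, and
\[
\sum_{\mathbf e}\dist(\mathbf e,U')\ge\sum_{\mathbf e}\big(1-|P_{U'}\mathbf e|^2\big)\ge\xi(T)-4k.
\]
Consequently
\begin{equation}\label{eq:sample}
300F_\omega(\xi)\big(\xi(T)-4k\big)\le\sum_{j\in T}\xi_j\Big(8F_{\omega\wedge y^j}(\xi)+F_\omega(\xi)G_j(\xi-e_j)\Big),
\end{equation}
where terms with $\xi_j=0$ are omitted. This is also true when $F_\omega(\xi)=0$.

We take expectations using two rules. The first is the Poisson identity $\Exp\,\xi_jh(\xi)=\nu_j\Exp\,h(\xi+e_j)$. The second is $\Exp F_\alpha(\xi+x)=F_\alpha(\nu+x)$, which holds because $F_\alpha$ is multi-affine. They give $\Exp F_\omega(\xi)=1$ and $\Exp\,\xi_jF_\omega(\xi)=\nu_j+\mu_j$. So the left side of \eqref{eq:sample} has mean at least $300(\nu(T)-4k)$.

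On the right side, the assumption $\Phi^*(y^j)\le1$ gives
\[
\Exp F_{\omega\wedge y^j}(\xi+e_j)=\Phi(y^j)+\Phi_j(y^j)/\nu_j\le2 .
\]
Likewise $\Exp F_\omega(\xi+e_j)\le2$. The volume polynomial $F_\omega$ is log-concave on $\R_{>0}^m$ by the Brunn--Minkowski inequality. Hence, for every $l$,
\[
\Exp\,\xi_lF_\omega(\xi+e_j)=\nu_lF_\omega(\nu+e_j+e_l)\le\nu_l\exp\Big(\frac{\mu_j}{\nu_j}+\frac{\mu_l}{\nu_l}\Big)\le8\nu_l .
\]
Writing $z^j=z'+z''$, we have $G_j(\xi)\le\sum_l\xi_l|z'_l|/\nu_l+(\sum_l\xi_l(z''_l/\nu_l)^2)^{1/2}$. The Cauchy--Schwarz inequality, applied to the second summand, yields
\[
\Exp F_\omega(\xi+e_j)G_j(\xi)\le8\|z'\|+\sqrt{2\cdot8}\,\|z''\|_\nu\le64+60 .
\]
Altogether $300(\nu(T)-4k)\le140\,\nu(T)$, and so $\nu(T)\le8k$.
\end{proof}

\subsection{Third reduction: cutting $Q$ by an ellipsoid}

\begin{prop}\label{prop:q}
There is a quadratic form $q$ on $\R^m$ with the following properties.
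\begin{enumerate}[(a)]
\item $q(x)\ge\sum_j\mu_jx_j^2$ for all $x\in\R^m$.
\item $|\langle y,x\rangle|\le72\,\Phi^*(y)\sqrt{q(x)}$ for all $y\in\R^m$ and $x\in W^\perp$.
\item The set $D=\{x\in Q:q(x)\le5k\}$ satisfies $\vol(YQ)\le e^{20k}\vol(YD)$ for every $d$ and every $Y\in\R^{d\times m}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma$ be the set of all $v\in U$ of the form $v=y-z$ with $\Phi^*(y)\le1$ and $\|z\|_\nu\le71$. We claim that there are $v_1,\dots,v_{2k}\in\Gamma$ with
\begin{equation}\label{eq:design}
\langle v,x\rangle^2\le\sum_{i=1}^{2k}\langle v_i,x\rangle^2\qquad(v\in\Gamma,\ x\in W^\perp).
\end{equation}
This is clear if $U=W$. Otherwise we use the exchange argument of optimal design \cite{Fe}. Identify $U/W$ with $\R^r$, where $r\le k$. The image of $\Gamma$ there is a compact neighborhood of $0$. Choose $v_1,\dots,v_{2k}$ to maximize $\det\sum_{i=1}^{2k}v_iv_i^\top$.

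Given $v_0\in\Gamma$, put $X=\sum_{i=0}^{2k}v_iv_i^\top$ and $\tau_i=v_i^\top X^{-1}v_i$. Then $\det(X-v_iv_i^\top)=(1-\tau_i)\det X$, so $\tau_0$ is the least of the $\tau_i$. Their sum is $r$, whence $\tau_0\le1/2$. Therefore $v_0v_0^\top\preceq X/2$, which is \eqref{eq:design}.

Define
\[
q(x)=\sum_j\nu_jx_j^2+\sum_{i=1}^{2k}\langle v_i,x\rangle^2 .
\]
Property (a) is immediate. For (b), let $\Phi^*(y)\le1$ and write $y=v+z$ as in Lemma~\ref{lem:poisson}. Then $|\langle v,x\rangle|\le\sqrt{q(x)}$ and $|\langle z,x\rangle|\le71\sqrt{q(x)}$.

For (c), write $v_i=y_i-z_i$ as in the definition of $\Gamma$. Partition $Q$ into convex pieces according to the integer parts of the $4k$ numbers $\langle y_i,x\rangle$ and $\langle z_i,x\rangle$. The number of unit lattice cubes that meet a convex body $K\subset\R^{2k}$ is at most
\[
\vol(K+[-1,1]^{2k})=\sum_{I\subseteq[2k]}2^{2k-|I|}\vol(P_IK).
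\]
If $K$ is the image of $Q$ under the matrix with rows $y_i$, then $\vol(P_IK)\le2^k(2e)^{|I|}$ by \eqref{eq:RS} and \eqref{eq:upperPhi}. For the matrix with rows $z_i$, we get $\vol(P_IK)\le e^{11k/2}71^{|I|}$ by \eqref{eq:RS}, \eqref{eq:CS} and Hadamard's inequality. So the number of pieces is at most
\[
2^k(2+2e)^{2k}\cdot e^{11k/2}\,73^{2k}\le e^{20k}.
\]

Now let $Y\in\R^{d\times m}$ be arbitrary. Some piece $Q'$ has $\vol(YQ')\ge e^{-20k}\vol(YQ)$. The set $\frac12(Q'-Q')$ lies in $Q$, and on it $q\le\|\nu\|/4+2k\le5k$. Hence it lies in $D$, and the Brunn--Minkowski inequality gives $\vol(YD)\ge\vol(YQ')$.
\end{proof}

\section{A lower bound for projection volumes}\label{sec:lower}

Let $0<\sigma\le1/100$, and assume in this section that $0<\mu_j\le\sigma$ for all $j$. With $q$ from Proposition~\ref{prop:q}, put $Q_t=\{x\in Q:q(x)\le\sigma^4t\}$. For $Y\in\R^{p\times m}$ define
\[
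\Psi(Y)=\int_0^\infty e^{-t}\vol(YQ_t)\,dt .
\]

\begin{prop}\label{prop:lower}
For every $p$ there is $\sigma_p>0$, depending only on $p$, such that if $\sigma\le\sigma_p$, then $\Psi(Y)\le\Phi(Y)$ for all $Y\in\R^{p\times m}$.
\end{prop}

\subsection{Splitting the matrix $Y$}

For a matrix $S$ with columns $S_1,\dots,S_m$, call $h_j=\|S_j\|/\mu_j$ the \emph{height} of $j$. Put
\[
T_h=\{j:h_j>h\},\qquad\delta(S)=\frac1\sigma\int_0^\infty\mu(T_h)^2\,dh .
\]
If the indices are numbered by decreasing height, then
\begin{equation}\label{eq:delta}
\sigma\delta(S)=\sum_{j,l}\mu_j\mu_l\min\{h_j,h_l\}\ge\sum_j\|S_j\|\,\mu([j]).
\end{equation}

\begin{lemma}\label{lem:split}
Let $Y\in\R^{p\times m}$. There are a set $T$ with $\mu(T)\le2\sigma$, a number $0\le\phi\le\sum_i\Phi(y_i)$, and matrices $S,R$ with rows $s_i,r_i$ and $Y=S+R$, such that:
\begin{enumerate}[(i)]
\item each $s_i$ is supported on $T$, and $\|s_i\|\le2\sum_l\Phi(y_l)$;
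\item $\Phi_j(r_i)\le12\mu_j\phi$ for $j\in T$, and $\Phi^*(r_i)\le3\phi/\sigma$;
\item $\phi\le\sum_i\Phi(r_i)+\delta(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be the minimum of $\sum_i\Phi(y_i-s_i^0)$ over all $s_1^0,\dots,s_p^0$ supported on a common set $T^0$ with $\mu(T^0)\le\sigma$. It is attained, since we minimize a seminorm over finitely many affine subspaces. Fix a minimizer and put $r_i^0=y_i-s_i^0$. Lemma~\ref{lem:entry} provides numbers $a_{ij}$ with $\Phi_j(r_i^0-a_{ij}e_j)\le10\mu_j\Phi(r_i^0)$.

Let $X\subseteq[m]$ satisfy $\mu(X)\le2\sigma$, and put $a_i^X=\sum_{j\in X}a_{ij}e_j$. By \eqref{eq:easy},
\begin{equation}\label{eq:aX}
\Phi_j(r_i^0-a_i^X)\le\mu_j\big(10\Phi(r_i^0)+\|a_i^X\|\big)+|a_{ij}|\,\mathbf 1_{j\notin X}.
\end{equation}
Then \eqref{eq:support} gives $(1-2\sigma)\|a_i^X\|\le\Phi(r_i^0)+2\sigma(10\Phi(r_i^0)+\|a_i^X\|)$. Therefore
\begin{equation}\label{eq:aXnorm}
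\|a_i^X\|\le2\Phi(r_i^0).
\end{equation}

Order the indices by decreasing $\sum_i|a_{ij}|/\mu_j$, and let $T^1$ be the longest initial segment with $\mu(T^1)\le\sigma$. Adding the next index gives a set of mass in $(\sigma,2\sigma]$. Applying \eqref{eq:aXnorm} to that set and summing over $i$, we find that $|a_{ij}|\le2\mu_j\phi/\sigma$ for all $j\notin T^1$.

Take $T=T^0\cup T^1$, $s_i=s_i^0+a_i^T$ and $r_i=r_i^0-a_i^T$. Property (ii) follows from \eqref{eq:aX} and \eqref{eq:aXnorm} with $X=T$. By \eqref{eq:support} and (ii), $(1-2\sigma)\|s_i\|\le\Phi(y_i)+24\sigma\phi$, which gives (i).

For (iii), number the indices by decreasing height in $S$, and let $l$ be maximal with $\mu([l])\le\sigma$. The restriction of $S$ to the first $l$ columns competes in the definition of $\phi$. Hence $\phi\le\sum_i\Phi(r_i)+\sum_{j>l}\|S_j\|$. The last sum is at most $\delta(S)$ by \eqref{eq:delta}.
\end{proof}

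\subsection{Proof of Proposition~\ref{prop:lower}}

In this proof, the positive constants $c,C$ and those implicit in $O(\cdot)$ depend only on $p$. In particular, they do not depend on $\sigma$, $k$ or $m$.

If the rows of $Y$ are dependent modulo $W$, then $\Psi(Y)=0$. Otherwise $u\mapsto\Phi(Y^\top u)$ is a norm on $\R^p$. Multiplying $Y$ on the left by an invertible matrix multiplies $\Phi(Y)$ and $\Psi(Y)$ by the same factor. By John's theorem we may therefore assume that
\[
|u|\le\Phi(Y^\top u)\le\sqrt p\,|u| .
\]
Then \eqref{eq:lowerPhi} gives $\Phi(Y)\ge c_0$, where $c_0>0$ depends only on $p$.

Take the splitting from Lemma~\ref{lem:split}, and put
\[
\rho=\sum_i\Phi(r_i),\qquad\delta=\delta(S),\qquad\zeta=s_1\wedge\dots\wedge s_p,\qquad Z=S[-\tfrac12,\tfrac12]^m .
\]
The numbers $\phi$ and $\|S\|$ are $O(1)$. So are $\rho\le\sum_i\Phi(y_i)+\|S\|$ and $\delta\le2\|S\|$. The zonotope $Z$ has volume $\|\zeta\|$ and diameter $O(1)$. Hence, for nonzero $v\in\R^p$,
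\begin{equation}\label{eq:shadow}
\sum_{|J|=p-1}\big|\det\big(v,(S_j)_{j\in J}\big)\big|=|v|\vol(P_{v^\perp}Z)\ge c\|v\|\vol(Z).
\end{equation}
We claim that
\begin{align}
\Phi(Y)&\ge(1+c\rho)\vol(Z)-C\sigma(\delta+\phi),\label{eq:claim1}\\
\Psi(Y)&\le(1-c\delta)\vol(Z)+C\sigma(\delta+\phi).\label{eq:claim2}
\end{align}

These two estimates imply the proposition. Since $\phi\le\rho+\delta$, they give
\[
\Phi(Y)-\Psi(Y)\ge\big(c\vol(Z)-4C\sigma\big)(\rho+\delta).
\]
If $c\vol(Z)\ge4C\sigma$, we are done. Otherwise \eqref{eq:claim2} gives $\Psi(Y)=O(\sigma)$. This is at most $c_0\le\Phi(Y)$ once $\sigma_p$ is small enough.

\medskip\noindent\emph{Proof of \eqref{eq:claim1}.}
We first bound $\|\omega\wedge\zeta\|$. Number the indices by decreasing height. Each coordinate $(\omega\wedge\zeta)_I$ is a sum of terms $\pm\omega_B\zeta_J$ with $I=B\sqcup J$, and exactly one of them has $\max J<\min B$. We keep that term and subtract the others. For fixed $J$, the sets $B$ with $\min B\le\max J$ have total weight $\sum_B|\omega_B|\le\mu([\max J])$. Using $|\zeta_J|\le\prod_{j\in J}\|S_j\|$ and \eqref{eq:delta}, we obtain
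\begin{equation}\label{eq:omegazeta}
\|\omega\wedge\zeta\|\ge\|\zeta\|-2\sum_J|\zeta_J|\,\mu([\max J])\ge\vol(Z)-2\|S\|^{p-1}\sigma\delta .
\end{equation}

Next expand
\[
\omega\wedge y_1\wedge\dots\wedge y_p=\omega\wedge\zeta+\sum_{\emptyset\ne X\subseteq[p]}\pm\,(\omega\wedge r_X)\wedge s_{[p]\setminus X},
\]
where $r_X=\bigwedge_{i\in X}r_i$ and $s_X$ is defined in the same way. In each factor $\omega\wedge r_X$, delete the coordinates whose index set meets $T$. By \eqref{eq:upperPhi} and Lemma~\ref{lem:split}(ii), the deleted part has norm at most $\mu(T)(12e\phi)^{|X|}=O(\sigma\phi)$. So the whole expression changes by $O(\sigma\phi)$.

After the deletion, the term indexed by $X$ is supported on sets that have exactly $p-|X|$ elements in $T$. The term $\omega\wedge\zeta$ is supported on sets that have at least $p$ elements in $T$. Thus the norm of the whole expression is at least $\|\omega\wedge\zeta\|$ plus the norm of the sum of the terms with $|X|=1$.

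The coordinates of this last sum are
\[
\pm\det\big(v_I,(S_j)_{j\in J}\big),\qquad v_I=\big((\omega\wedge r_i)_I\big)_{i=1}^p ,
\]
where $|I|=k+1$, $I\cap T=\emptyset$, $|J|=p-1$ and $J\subseteq T$. By \eqref{eq:shadow} and Lemma~\ref{lem:split}(ii), its norm is at least
\[
c\vol(Z)\sum_{I\cap T=\emptyset}\|v_I\|\ge c\vol(Z)(\rho-24p\sigma\phi).
\]
Combining this with \eqref{eq:omegazeta} proves \eqref{eq:claim1}.

\medskip\noindent\emph{Proof of \eqref{eq:claim2}.}
Let $S^{(h)}$ be the matrix whose $j$-th column is $S_j/h_j$ for $j\in T_h$ and zero otherwise. Then $S=\int_0^\infty S^{(h)}dh$. Fix $t>0$. Let $S''$ be the part of this integral over those $h$ with $\mu(T_h)\ge\sigma t$. The columns of $S''$ are $\theta_jS_j$ with $0\le\theta_j\le1$. Put
\[
\beta(t)=\|S''\|=\int_{\{h\,:\,\mu(T_h)\ge\sigma t\}}\mu(T_h)\,dh .
\]
Then $\beta(t)=0$ for $t>2$, and $\int_0^2\beta(t)\,dt=\delta$.

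Let $Z'=(S-S'')[-\frac12,\frac12]^m$. Since $1-\prod_{j\in J}(1-\theta_j)\ge\frac1p\sum_{j\in J}\theta_j$ when $|J|=p$, inequality \eqref{eq:shadow} gives
\[
\vol(Z)-\vol(Z')\ge\frac1p\sum_j\theta_j\sum_{J\ni j}|\zeta_J|\ge c\beta(t)\vol(Z).
\]

Let $x\in Q_t$. If $\mu(T_h)\ge\sigma t$, then Proposition~\ref{prop:q}(a) gives
\[
|S^{(h)}x|\le\sum_{j\in T_h}\mu_j|x_j|\le\sqrt{\mu(T_h)\,\sigma^4t}\le\sigma\mu(T_h).
\]
Hence $|S''x|\le\sigma\beta(t)$. By Proposition~\ref{prop:q}(b) and Lemma~\ref{lem:split}(ii), we also have $|\langle r_i,x\rangle|\le216\,\sigma\phi\sqrt t$. So $YQ_t$ lies within distance $O(\sigma\beta(t)+\sigma\phi\sqrt t)$ of $Z'$. As $Z'$ has diameter $O(1)$, Steiner's formula yields
\[
\vol(YQ_t)\le\big(1-c\beta(t)\big)\vol(Z)+C\sigma\big(\beta(t)+\phi(1+t)^{p/2}\big).
\]
Integrating against $e^{-t}dt$ proves \eqref{eq:claim2}.\qed

\section{Probabilistic proof of Theorem~\ref{thm:main}}\label{sec:proof}

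We may assume that $A$ is full-dimensional, since otherwise $\vol(A\cap E^\perp)=0$. By approximation, we may assume that $A$ is a zonotope none of whose generators lies in $E^\perp$. Dilating along $E$ does not affect \eqref{eq:main}, so we may take $\vol(P_EA)=1$. We are then in the setting of Section~\ref{sec:def}, with all $\mu_j>0$.

Let $\sigma=\min\{1/100,\sigma_1,\dots,\sigma_p\}$. Cutting a generator into equal pieces divides its weight $\mu_j$ equally among them, so we may assume that $\mu_j\le\sigma$ for all $j$. Identify $E^\perp$ with $\R^d$, and write $A\cap E^\perp=YQ$. Put $P_i=P_{F_i}$, and let $Y_i$ be the matrix of $P_iY$ in an orthonormal basis of $F_i$. Then $\vol(P_{E+F_i}A)=\Phi(Y_i)$. By Propositions~\ref{prop:q}(c) and~\ref{prop:lower}, it suffices to show that
\begin{equation}\label{eq:goal}
\log\vol(YD)\le5\sigma^{-4}k+\sum_i\lambda_i\log\Psi(Y_i).
\end{equation}
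The theorem then holds with $C_p=\exp(20+5\sigma^{-4})$.

Our argument for \eqref{eq:goal} is in the spirit of Barthe's transport proof of the Brascamp--Lieb inequality \cite{Bar}. Let $G$ be a standard Gaussian vector in $\R^d$, with density $\gamma$. Let $\nabla\varphi$ be the Brenier map from the law of $G$ to the uniform distribution on $YD$. By Caffarelli's regularity theorem, in the form given in \cite{ADM}, the convex function $\varphi$ is of class $C^2$. Its Hessian $H$ satisfies
\[
\det H=\vol(YD)\,\gamma .
\]
Since $\nabla\varphi$ is bounded, $\Exp\tr H(G)=\Exp\langle G,\nabla\varphi(G)\rangle$ is finite.

Let $H_i$ be the restriction of the quadratic form $H$ to $F_i$. Sum the inequality $\log\langle Hu,u\rangle\ge\langle(\log H)u,u\rangle$ over an orthonormal eigenbasis of $H_i$. This gives $\log\det H_i\ge\tr(P_i\log H)$, and hence $\sum_i\lambda_i\log\det H_i\ge\log\det H$. If $\gamma_i$ is the standard Gaussian density on $F_i$, then $\prod_i\gamma_i(P_iG)^{\lambda_i}=\gamma(G)$. Therefore
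\begin{equation}\label{eq:det}
\log\vol(YD)\le\sum_i\lambda_i\log\frac{\det H_i(G)}{\gamma_i(P_iG)} .
\end{equation}
Each summand has an integrable positive part. By \eqref{eq:det}, each is therefore integrable.

For $g\in\R^d$, let $x(g)$ be the point of $D$ of least Euclidean norm with $Yx(g)=\nabla\varphi(g)$. The Brenier map is odd by uniqueness, so $\Exp\,x(G)=0$. For $t\in F_i$ put
\[
\varphi_i(t)=\Exp\,\varphi(t+G-P_iG),\qquad x_i(t)=\Exp\,x(t+G-P_iG)\in Q .
\]
Then $\varphi_i$ is convex and $\nabla\varphi_i(t)=Y_ix_i(t)$. Its distributional Hessian is the locally integrable function $\Exp H_i(t+G-P_iG)$, which is thus its Hessian almost everywhere.

By the layer-cake formula,
\[
\Psi(Y_i)=\int_{F_i}e^{-J_i(z)}dz,\qquad J_i(z)=\sigma^{-4}\inf\{q(x):x\in Q,\ Y_ix=z\}.
\]
For a convex function $\psi$ and a measurable function $h\ge0$, one has $\int h\ge\int h(\nabla\psi)\det\nabla^2\psi$; see \cite{Mc}. Hence
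\[
\Psi(Y_i)\ge\int_{F_i}e^{-\sigma^{-4}q(x_i(t))}\det\nabla^2\varphi_i(t)\,dt .
\]
Jensen's inequality and the concavity of $\log\det$ now give
\begin{equation}\label{eq:oneblock}
\log\Psi(Y_i)\ge\Exp\log\frac{\det H_i(G)}{\gamma_i(P_iG)}-\sigma^{-4}\,\Exp\,q(x_i(P_iG)).
\end{equation}

It remains to add up the last terms. For every $h\in L^2(\gamma)$ with mean zero,
\begin{equation}\label{eq:drop}
\sum_i\lambda_i\,\Exp\big(\Exp[h(G)\mid P_iG]\big)^2\le\Exp\,h(G)^2 .
\end{equation}
This is a Gaussian form of the variance drop inequality of \cite{ABBN}. To prove it, identify the Hermite chaos of degree $r\ge1$ with the space of symmetric $r$-tensors. Conditioning on $P_iG$ acts there as the projection $P_i^{\otimes r}$, and
\[
\sum_i\lambda_iP_i^{\otimes r}\preceq\sum_i\lambda_iP_i\otimes\mathrm{Id}^{\otimes(r-1)}=\mathrm{Id}.
\]

The form $q$ is a sum of squares of linear forms, and $x_i(P_iG)=\Exp[x(G)\mid P_iG]$. So \eqref{eq:drop} gives
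\[
\sum_i\lambda_i\,\Exp\,q(x_i(P_iG))\le\Exp\,q(x(G))\le5k .
\]
Multiply \eqref{eq:oneblock} by $\lambda_i$, sum over $i$, and use \eqref{eq:det}. This proves \eqref{eq:goal}, and with it Theorems~\ref{thm:main} and~\ref{thm:constant}.\qed

\begin{rem}
Theorem~\ref{thm:constant} determines the order of $\log c(k,d)$, but not its value. Our constant $C$ is very large, and for $k=1$ the exact value $c(1,d)=1$ still rests on \cite{ADS}. We do not know $c(2,2)$.
\end{rem}

\begin{rem}
The constant in \eqref{eq:main} has to depend on both $k$ and $p$. Exponential growth in $k$ is forced by Theorem~\ref{thm:constant}. For the dependence on $p$, take the Euclidean ball in $\R^{p+1}$, with $k=1$ and $F_1=E^\perp$. Its central section exceeds its average section by a factor of order $\sqrt p$. This example does not obstruct a bound independent of $p$ for the smaller quantity $\vol(A)/\vol(P_EA)$. We have not been able to decide whether such a bound holds for every $k$.
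\end{rem}

\end{document}
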